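\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A barrier proof for transport in thin junctions]
{A barrier proof of the uniform estimate for semilinear convection-dominated transport in thin graph-like junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a parabolic convection-diffusion problem with diffusion coefficient $\eps$ in a three-dimensional junction of cylinders of thickness $\cO(\eps)$, with nonlinear Robin conditions of intensity $\eps^\alpha$, $\alpha\ge1$. Mel'nyk and Rohde estimated the difference between its solution and an approximation built on a hyperbolic problem on a graph by $C\eps^\gamma$, $\gamma\in(\frac23,1)$, in the uniform norm.

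We give a short self-contained proof of this estimate. It uses only the leading terms of the asymptotics, one transversal corrector and one barrier function. It needs less smoothness of the data, and for $\alpha=1$ it improves the error to $\cO(\eps)$. It also determines the gluing condition at the vertex for any number of inlets and outlets. When there are at least two of each, this condition corrects the one proposed earlier.
\end{abstract}

\keywords{Convection-diffusion problem, thin graph-like junction, barrier function, uniform estimate, hyperbolic limit model}
\subjclass[2020]{35K20, 35B25, 35B51, 35R02}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

A substance carried by a fast flow through a network of thin pipes is usually described by first-order equations on a graph. To justify such a model, one has to compare its solution with the solution $u_\eps$ of the three-dimensional equation
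$$
\partial_t u_\eps-\eps\Delta u_\eps+\dv(V_\eps u_\eps)=0 ,
$$
in which both the diffusion and the thickness of the pipes are of order $\eps$. The equation changes type in the limit, and layers appear at the nodes and at the outflow ends.

For equations posed on the graph itself, the vanishing diffusion limit was justified by Egger and Philippi \cite{EP}. Thin three-dimensional junctions were studied in \cite{MK} in the steady case and in \cite{MR22} in the linear parabolic case. Mel'nyk and Rohde \cite{MR} then treated the nonlinear wall condition
$$
-\eps\,\partial_\nu u_\eps+u_\eps V_\eps\cdot\nu=\eps^\alpha\varphi_\eps(u_\eps,x,t).
$$
Their main result \cite[Theorem 3.1, Corollary 3.1]{MR} is a uniform error estimate of order $\eps^\gamma$, $\gamma\in(\frac23,1)$, for $\alpha=1$. Its proof makes the residuals small everywhere. To this end nine families of coefficients are constructed and glued in a zone of length $\eps^\gamma$. The possible positions of the maximum of the error are then examined one by one. The later papers \cite{MR23,MR26} also work with higher-order expansions, and we know of no shorter proof.

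The goal of this paper is to prove the estimate without the higher-order terms. The idea is that the residuals need not be small in the layers. The flow passes through a layer in time $\cO(\eps)$, so a bounded residual there should change the solution by only $\cO(\eps)$. We make this rigorous with a bounded barrier function on which the differential operator is of order $\eps^{-1}$ in the layers. The proof then consists of one computation of residuals (Lemma~\ref{L}) and one comparison (Theorem~\ref{T}). The auxiliary problem in the rescaled node is solved in the appendix, and no result of \cite{MR} is used.

The four terms of our approximation are taken from \cite{MR}, and adding them into one composite expression is a classical device. Exponential barriers for outflow layers are standard \cite{KT,RST}. A quadratic function of the transversal variables is already used for the Robin condition in \cite{MR}, following \cite[Ch.~I, \S2]{LSU}. Comparison by truncation is also standard; see \cite{EP} for networks. That the direction of the drift decides which limits can be prescribed in an infinite cylinder is known from the work of Pettersson and Piatnitski \cite{PP}. What we add is the barrier in the node and the resulting short argument.

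One point of the original statement needs a correction. With at least two inlets and two outlets, the gluing rule of \cite{MR} is in general incompatible with the node-layer problem, so that the approximation defined there does not exist. We use the gluing condition that the node-layer problem dictates. It agrees with that of \cite{MR} whenever the approximation of \cite{MR} exists (Remark~\ref{R}).

The problem is stated in Section~\ref{S2}. Section~\ref{S3} treats $\alpha=1$; the theorem of \cite{MR} is contained in Corollary~\ref{C}. The case $\alpha>1$ is deduced in Section~\ref{S4}, and Section~\ref{S5} discusses the results.

\section{Problem statement}\label{S2}

\subsection{The domain}
Let $\Xi\subset\mathbb R^3$ be a domain with $C^3$ boundary that consists of a bounded node $\Xi^{(0)}$ and $M\ge2$ disjoint semi-infinite cylinders
$$
\Xi^{(i)}=\{\xi=(z,\bar\xi)\colon z>\ell_0,\ \bar\xi\in\Upsilon_i\},\qquad \Upsilon_i=\{\bar\xi\in\mathbb R^2\colon|\bar\xi|<h_i\}.
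$$
Here $\ell_0\in(0,\frac13)$, and each cylinder has its own Cartesian coordinates, with $z$ measured along a unit vector $\mathbf e^{(i)}$. In the node we set $z=\ell_0$. Throughout,
$$
\xi=x/\eps,\qquad y=\eps z,\qquad \eta=(\ell_i-y)/\eps ,
$$
where the lengths $\ell_i\ge1$ are given.

The junction $\Omega_\eps$ is obtained from $\eps\Xi$ by cutting off the $i$th cylinder at $y=\ell_i$. It consists of the node $\Omega^{(0)}_\eps$ and the thin cylinders $\Omega_\eps^{(i)}$. Its boundary consists of the bases $\{y=\ell_i\}$ and the wall $\Gamma_\eps=\bigcup_{i=0}^M\Gamma^{(i)}_\eps$, where $\Gamma^{(i)}_\eps\subset\partial\Omega^{(i)}_\eps$. The outward unit normal is denoted by $\nu$.

\subsection{The convective field}
The field has the form
$$
V_\eps=V(\xi,t)\ \text{ in }\Omega^{(0)}_\eps,\qquad
V_\eps=\big(v^{(i)}(y,t),\ \eps\overline V^{(i)}(y,\bar\xi,t)\big)\ \text{ in }\Omega^{(i)}_\eps ,
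$$
with $v^{(i)},\overline V^{(i)}\in C^3$. There are constants $\delta,\sigma>0$ such that $v^{(i)}=\mathrm v_i(t)$ for $y\le\delta$, \ $\overline V^{(i)}=0$ for $y\notin[\delta,\ell_i-\delta]$, and
$$
v^{(i)}\le-\sigma\ \text{ for } i\le m\ \text{ (inlets)},\qquad v^{(i)}\ge\sigma\ \text{ for } i>m\ \text{ (outlets)},
$$
where $1\le m<M$. (These are the signs used in \cite{MR} from \S3.3 on; in \S2.2 there they are interchanged.)

We extend $V$ to $\Xi^{(i)}$ by $\mathrm v_i(t)\mathbf e^{(i)}$. We assume that $V\in C^2([0,T];L^\infty(\Xi))$ and that $V$ is incompressible and tangent to $\partial\Xi$, that is,
\begin{equation}\label{inc}
\int_\Xi V\cdot\nabla\phi\,d\xi=0\quad\text{for all Lipschitz functions $\phi$ on $\overline\Xi$ with bounded support.}
\end{equation}
The potential fields of \cite{MR} have these properties. We need neither a potential nor continuity of the tangential components where the cylinders meet the node. The assumptions imply
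\begin{equation}\label{Vb}
|V_\eps|+|\dv V_\eps|\le C,\qquad |V_\eps-V|\le C\eps z .
\end{equation}
Here and below $\eps$ is sufficiently small, and constants do not depend on $\eps$ or $t\in[0,T]$ unless indicated.

\subsection{The initial-boundary value problem}
Let $\varphi_\eps=\varphi^{(0)}(s,\xi,t)$ on $\Gamma_\eps^{(0)}$ and $\varphi_\eps=\varphi^{(i)}(s,y,\bar\xi,t)$ on $\Gamma^{(i)}_\eps$. For $\alpha\ge1$ put
$$
L_\eps U=\partial_tU-\eps\Delta U+\dv(V_\eps U),\qquad
g_\eps(s)=\eps^{\alpha-1}\varphi_\eps(s,x,t)-\eps^{-1}s\,V_\eps\cdot\nu .
$$
The problem of \cite{MR} reads
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
L_\eps u_\eps&=&0&\text{in }\Omega_\eps\times(0,T),\\[2pt]
\partial_\nu u_\eps+g_\eps(u_\eps)&=&0&\text{on }\Gamma_\eps\times(0,T),\\[2pt]
u_\eps|_{y=\ell_i}&=&q_i(t),&i\in\{1,\dots,M\},\\[2pt]
u_\eps|_{t=0}&=&0.&
\end{array}\right.
\end{equation}
We keep only the following part of the assumptions made there.
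\begin{description}
\item[A1] The functions $\varphi^{(0)},\dots,\varphi^{(M)}$ are of class $C^2$ and are bounded together with their first and second derivatives. For $i\ge1$, \ $\varphi^{(i)}=0$ if $y\notin[\delta,\ell_i-\delta]$.
\item[A2] $q_i\in C^2([0,T])$ and $q_i(0)=q_i'(0)=0$.
\end{description}
Since $V_\eps\cdot\nu=0$ on $\Gamma^{(0)}_\eps$ and $V_\eps\cdot\nu=\eps\overline V^{(i)}\cdot\nu$ on $\Gamma^{(i)}_\eps$, the function $g_\eps$ is Lipschitz in $s$ with a constant $\Lambda$ independent of $\eps$. For each $\eps$, Galerkin's method gives a unique weak solution $u_\eps\in H^1(\Omega_\eps\times(0,T))$. We write $\|\cdot\|_\infty$ for the norm in $L^\infty(\Omega_\eps\times(0,T))$.

\section{Asymptotic approximation for $\alpha=1$}\label{S3}

A prime denotes $\partial_y$ or the derivative of a function of one variable. We drop the index $i$ when working in one cylinder. Fix a smooth function $\chi$ with $0\le\chi\le1$, \ $\chi(z)=0$ for $z\le2\ell_0$ and $\chi(z)=1$ for $z\ge3\ell_0$. Note that $3\ell_0<1$.

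\subsection{Node-layer functions}
Let $\cA=-\Delta_\xi+V\cdot\nabla_\xi$, and let $\beta\in(0,\sigma/2]$ be the constant from Proposition~\ref{PA}. That proposition solves the Neumann problem for $\cA$ in $\Xi$ with data supported in $\{z\le1\}$. We apply it twice.

First, for each inlet $i$ there is a unique bounded solution $H_i(\xi,t)$ of
\begin{equation}\label{H}
\cA H_i=0\ \text{ in }\Xi,\qquad\partial_\nu H_i=0\ \text{ on }\partial\Xi,
\end{equation}
that tends to $1$ along the $i$th inlet and to $0$ along the other inlets. Indeed, let $\chi_i=\chi(z)$ in $\Xi^{(i)}$ and $\chi_i=0$ elsewhere, and apply the proposition to $H_i-\chi_i$. Along the $j$th outlet, $H_i$ tends to a limit $P_{ji}(t)$, and $P_{ji}\in C^2([0,T])$. We have
\begin{equation}\label{Pid}
\sum_{i\le m}P_{ji}=1,\qquad h_i^2\mathrm v_i+\sum_{j>m}h_j^2\mathrm v_jP_{ji}=0 .
\end{equation}
The first identity holds because $\sum_i H_i\equiv1$ by uniqueness. For the second, integrate $\dv(H_iV-\nabla H_i)=0$ over $\{z<s\}$ and let $s\to\infty$.

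Second, there is a function $Z(\xi,t)\ge1$ such that
\begin{equation}\label{Z}
\cA Z=e^{-\beta z}\ \text{ in }\Xi,\qquad \partial_\nu Z=2\big(1-\chi(z)\big)\ \text{ on }\partial\Xi,\qquad Z+|\partial_tZ|+z|\nabla Z|\le C .
\end{equation}
Indeed, let $G=-\chi(z)e^{-\beta z}/\big(\beta(\beta+\mathrm v_i)\big)$ in $\Xi^{(i)}$ and $G=0$ in the node; here $|\beta+\mathrm v_i|\ge\beta$. Then $\cA G=e^{-\beta z}$ for $z\ge1$ and $\partial_\nu G=0$. Apply the proposition to $Z-G$ and add a large constant.

\subsection{The limit problem}
Set $\widehat\varphi^{(i)}(s,y,t)=\frac1{\pi h_i^2}\int_{\partial\Upsilon_i}\varphi^{(i)}(s,y,\bar\xi,t)\,dl_{\bar\xi}$. The limit problem for $w=\{w^{(i)}\}_{i=1}^M$ is
\begin{equation}\label{lim}
\left\{\begin{array}{ll}
\partial_tw^{(i)}+(v^{(i)}w^{(i)})'=-\widehat\varphi^{(i)}(w^{(i)},y,t),\quad w^{(i)}|_{t=0}=0,& 1\le i\le M,\\[3pt]
w^{(i)}(\ell_i,t)=q_i(t),& i\le m,\\[3pt]
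w^{(j)}(0,t)=\sum_{i\le m}P_{ji}(t)\,w^{(i)}(0,t),& j>m .
\end{array}\right.
\end{equation}
It has a unique solution, and $w^{(i)}\in C^{1,1}([0,\ell_i]\times[0,T])$.

To see this, write the equation on one edge as $\partial_tw+vw'=F(w,y,t)$. Then $F\in C^2$, $\partial_sF$ is bounded, and $F(0,y,t)=0$ at both ends of the edge. Suppose that the inflow datum $r$ belongs to $C^{1,1}$ and $r(0)=r'(0)=0$. Integration along characteristics gives a unique continuous solution, which is $C^{1,1}$ on either side of the characteristic issuing from the inflow corner. Along that characteristic, both one-sided values of $w'$ solve the linear equation $\frac{d}{dt}w'=(\partial_sF-v')w'+\partial_yF$, and both vanish at the corner. Hence they coincide and $w\in C^{1,1}$. This applies to the inlets by {\bf A2}. It gives $w^{(i)}=\partial_tw^{(i)}=0$ at $(0,0)$ for $i\le m$, so it then applies to the outlets.

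The node-layer part of the approximation is
$$
N(\xi,t)=\sum_{i\le m}w^{(i)}(0,t)H_i(\xi,t).
$$
The functions $N,\nabla N,\partial_tN$ are bounded. By the gluing condition in \eqref{lim} and by \eqref{dec}, the difference $\widetilde N=N-w^{(i)}(0,t)$ satisfies
\begin{equation}\label{Nd}
|\widetilde N|+|\nabla\widetilde N|+|\partial_t\widetilde N|\le Ce^{-2\beta z}\quad\text{in }\Xi^{(i)},\quad 1\le i\le M .
\end{equation}

\begin{remark}\label{R}
In \cite{MR} the leading terms $w_0^{(i)}$ satisfy the first two lines of \eqref{lim}, and $N_0$ is required to solve \eqref{H} and to tend to $w_0^{(i)}(0,t)$ along every cylinder. By uniqueness, whenever such an $N_0$ exists we have $N_0=N$ and $w_0=w$.

By \eqref{Pid}, our gluing condition implies the Kirchhoff condition $\sum_{i=1}^Mh_i^2\mathrm v_iw^{(i)}(0,t)=0$. It reduces to continuity if $m=1$ and to the Kirchhoff condition if $m=M-1$. These are exactly the conditions of \cite{MR} in those two cases.

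For $1<m<M-1$, \cite[\S3.3]{MR} divides the incoming flux of the substance equally among the outlets. Suppose that all inlet values equal $1$ at some time. Then $N\equiv1$ at that time, whereas equal division gives the value $1$ in all outlets only if the numbers $h_j^2\mathrm v_j$, $j>m$, coincide. So $N_0$ does not exist in general, and by Theorem~\ref{T} that rule does not give the limit of $u_\eps$. The reason is that a solution decaying in all cylinders requires one solvability condition for each outlet, while \cite[Proposition A.1]{MR} imposes only one in total.
\end{remark}

\subsection{Regular and boundary-layer parts}
The transversal corrector $u_1(y,\bar\xi,t)$ is the solution with zero mean of
\begin{equation}\label{u1}
\Delta_{\bar\xi}u_1=w\dv_{\bar\xi}\overline V-\widehat\varphi(w,y,t)\ \text{ in }\Upsilon_i,\qquad
\partial_\nu u_1=w\,\overline V\cdot\nu-\varphi(w,y,\bar\xi,t)\ \text{ on }\partial\Upsilon_i .
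\end{equation}
This Neumann problem is solvable by the definition of $\widehat\varphi$, and $u_1=0$ for $y\notin[\delta,\ell_i-\delta]$. The data are $C^{1,1}$ in $(y,t)$, uniformly in $\bar\xi$. Bounded data give bounded solutions, because the Neumann function of a disk has only a logarithmic singularity. Hence $u_1,\partial_tu_1,u_1',u_1''$ are bounded. The data for $u_1$ and $u_1'$ are $C^1$ in $\bar\xi$, so these two functions are bounded in $W^{2,4}(\Upsilon_i)\subset C^1(\overline\Upsilon_i)$.

The boundary-layer part is $\Pi=0$ in the inlets and
$$
\Pi=\big(q_i(t)-w^{(i)}(\ell_i,t)\big)\,e^{-v^{(i)}(\ell_i,t)\,\eta}\quad\text{in the outlets.}
$$

\subsection{The approximation in the whole junction}
We define
\begin{equation}\label{A}
A_\eps=N(\xi,t)+\chi(z)R,\qquad R=w(y,t)-w(0,t)+\eps u_1+\Pi ,
\end{equation}
so that $A_\eps=N$ in the node. The residuals are measured with the weights
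$$
E=\begin{cases}e^{-\beta z}+e^{-\beta\eta}&\text{in the outlets},\\ e^{-\beta z}&\text{elsewhere},\end{cases}
\qquad\qquad \omega=\eps^{-1}\big(1-\chi(z)\big)+\chi(z)\ge1 .
$$
We use two formulas. By \eqref{Vb}, for a function $Y(\xi,t)$,
\begin{equation}\label{f1}
L_\eps Y=\eps^{-1}\cA Y+\cO\big(|Y|+|\partial_tY|+z|\nabla_\xi Y|\big).
\end{equation}
For a function $\mu(t)$, differentiation in a thin cylinder gives
\begin{equation}\label{f2}
L_\eps e^{-\mu\eta}=\big(\eps^{-1}\mu\,(v(y,t)-\mu)-\mu'\eta+\dv V_\eps\big)e^{-\mu\eta}.
\end{equation}

\begin{lemma}\label{L}
There is a constant $C_0$ such that
$$
|L_\eps A_\eps|\le C_0(\eps+E)\ \text{ in }\Omega_\eps,\qquad
|\partial_\nu A_\eps+g_\eps(A_\eps)|\le C_0\,\eps\omega\ \text{ on }\Gamma_\eps ,
$$
and $|A_\eps-u_\eps|\le C_0\eps$ on the bases and at $t=0$.
\end{lemma}

\begin{proof}
{\bf 1.} For $z\le1$ we have $E\ge e^{-\beta}$, so it suffices to show that $L_\eps A_\eps$ is bounded. For $L_\eps N$ this follows from \eqref{f1}. In this part of a cylinder $u_1=0$, and $\Pi$ is exponentially small together with its derivatives. Thus $R=\cO(\eps)$, and $\partial_tR,R',R''$ are bounded. Therefore
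$$
L_\eps(\chi R)=\chi\,(\partial_tR-\eps R''+\mathrm v_iR')-2\chi'R'+\eps^{-1}(\mathrm v_i\chi'-\chi'')R=\cO(1).
$$

For $z\ge1$ we have $A_\eps=(w+\eps u_1)+\widetilde N+\Pi$. By \eqref{lim} and \eqref{u1} the terms of order one cancel, and
$$
L_\eps(w+\eps u_1)=\eps\big(\partial_tu_1+(vu_1)'+\dv_{\bar\xi}(\overline Vu_1)-w''-\eps u_1''\big)=\cO(\eps).
$$
Next, $|L_\eps\widetilde N|\le Cze^{-2\beta z}\le CE$ by \eqref{f1} and \eqref{Nd}. Finally, in an outlet take $\mu=v(\ell_i,t)\ge2\beta$ in \eqref{f2}. Since $|v-\mu|\le C\eps\eta$, we get $|L_\eps\Pi|\le C(1+\eta)e^{-2\beta\eta}\le CE$.

{\bf 2.} On $\Gamma^{(0)}_\eps$ we have $\partial_\nu A_\eps=0$ and $\eps\omega=1$, and $g_\eps=\varphi_\eps$ is bounded. On $\Gamma^{(i)}_\eps$, \eqref{u1} gives
$$
\partial_\nu A_\eps+g_\eps(A_\eps)=g_\eps(A_\eps)-g_\eps(w).
$$
This vanishes unless $\delta\le y\le\ell_i-\delta$. For such $y$ both $\widetilde N$ and $\Pi$ are exponentially small, so $A_\eps-w=\cO(\eps)$.

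{\bf 3.} On the bases $A_\eps-q_i=\widetilde N$, which is exponentially small. At $t=0$ we have $A_\eps=\eps u_1$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{T}
Let $\alpha=1$ and let the assumptions of Section~\ref{S2} hold. There are $C,\eps_0>0$ such that
$$
\|u_\eps-A_\eps\|_\infty\le C\eps\qquad\text{for all }\eps\in(0,\eps_0).
$$
\end{theorem}

\begin{proof}
{\bf 1.} We construct a function $B$ with
\begin{equation}\label{B}
1\le B\le C,\qquad L_\eps B\ge1+\eps^{-1}E\ \text{ in }\Omega_\eps,\qquad \partial_\nu B-\Lambda B\ge\omega\ \text{ on }\Gamma_\eps .
\end{equation}
Let $b_*=\sup Z+\beta^{-2}+1$ and choose $K$ with $2Kh_i\ge1+\Lambda b_*$ for all $i$. Put
$$
b=Z(\xi,t)+\chi(z)\big(\beta^{-2}e^{-\beta\eta}+\eps K|\bar\xi|^2\big),
$$
where the exponential term is present in the outlets only. For small $\eps$ we have $1\le b\le b_*$ and $\Lambda b_*\le\eps^{-1}$. Hence, by \eqref{Z},
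$$
\partial_\nu b=2\eps^{-1}(1-\chi)+2Kh_i\chi\ge\omega+\Lambda b\quad\text{on }\Gamma_\eps .
$$
The three terms of $b$ satisfy
$$
L_\eps Z\ge\eps^{-1}e^{-\beta z}-C,\qquad
L_\eps\big(\chi\beta^{-2}e^{-\beta\eta}\big)\ge\eps^{-1}e^{-\beta\eta}-C,\qquad
\big|L_\eps\big(\eps K\chi|\bar\xi|^2\big)\big|\le C .
$$
The first inequality follows from \eqref{f1} and \eqref{Z}. For $z\ge1$ the second follows from \eqref{f2} with $\mu=\beta$, since $v-\beta\ge\beta$ in the outlets; for $z\le1$ all terms containing $e^{-\beta\eta}$ are exponentially small. The third holds because $\chi|\bar\xi|^2$ has bounded first and second derivatives in $\xi$. Thus $L_\eps b\ge\eps^{-1}E-C_1$ with some $C_1>0$, and $B=e^{(C_1+1)t}b$ satisfies \eqref{B}.

{\bf 2.} Let $U=A_\eps+C_0\eps B$. By Lemma~\ref{L} and \eqref{B} we have $L_\eps U\ge0$ and
$$
\partial_\nu U+g_\eps(U)\ge\partial_\nu A_\eps+g_\eps(A_\eps)+C_0\eps\,(\partial_\nu B-\Lambda B)\ge0 .
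$$
Moreover, $W=(u_\eps-U)^+$ vanishes on the bases and at $t=0$. The function $U$ belongs to $H^1(\Omega_\eps\times(0,T))\cap L^2(0,T;H^2(\Omega_\eps))$. We may therefore test \eqref{P} and the inequalities for $U$ with $W$ and subtract. With norms in $L^2(\Omega_\eps)$, this gives
\begin{align*}
\frac12\frac d{dt}\|W\|^2+\eps\|\nabla W\|^2
&\le C\int_{\Omega_\eps}\big(W|\nabla W|+W^2\big)\,dx+\eps\Lambda\int_{\Gamma_\eps}W^2\,dS\\
&\le\eps\|\nabla W\|^2+C(\eps)\|W\|^2 ,
\end{align*}
by the trace and Young inequalities. Gronwall's lemma yields $W=0$, whatever the size of $C(\eps)$. Thus $u_\eps\le A_\eps+C_0\eps B$. In the same way $u_\eps\ge A_\eps-C_0\eps B$.
\end{proof}

It remains to pass to the two approximations of \cite{MR}. Fix $\gamma\in(0,1)$, and let $\zeta=\chi(y/\eps^\gamma)$ in the cylinders and $\zeta=0$ in the node. Let $\theta(y)$ be a fixed cut-off function equal to $1$ near $y=\ell_i$. In our notation these approximations are
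\begin{align}
\mathfrak A_{0,\eps}&=(1-\zeta)N+\zeta\,(w+\theta\Pi),\label{A0}\\
\mathfrak A_\eps&=\mathfrak A_{0,\eps}+(1-\zeta)\,\eps N_1+\zeta\big(\eps(w_1+u_1+\theta\Pi_1)+\eps^2(u_2+\theta\Pi_2)\big).\notag
\end{align}
The equations for the additional coefficients play no role. We only use the following property, which is part of their definition in \cite{MR}:
\begin{equation}\label{bd}
\begin{gathered}
w_1,\ u_2,\ \Pi_1,\ \Pi_2\ \text{ are bounded},\\
N_1\ \text{ is bounded in }\Xi^{(0)},\qquad N_1-z\,w'(0,t)\ \text{ is bounded in each }\Xi^{(i)} .
\end{gathered}
\end{equation}

\begin{corollary}\label{C}
Under the assumptions of Theorem~\ref{T}, for every $\gamma\in(0,1)$ and any coefficients satisfying \eqref{bd},
$$
\|u_\eps-\mathfrak A_{0,\eps}\|_\infty\le C\eps^\gamma,\qquad
\|u_\eps-\mathfrak A_\eps\|_\infty\le C(\eps+\eps^{2\gamma})
$$
for all sufficiently small $\eps$.
\end{corollary}

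For $\gamma\in(\frac23,1)$ these are Corollary 3.1 and Theorem 3.1 of \cite{MR}, the latter with $\eps$ in place of $\eps^\gamma$.

\begin{proof}
By Theorem~\ref{T} we may replace $u_\eps$ with $A_\eps$. In the node $A_\eps=N$ and $\eps N_1=\cO(\eps)$. Where $\zeta>0$ we have $z\ge2\ell_0\eps^{\gamma-1}$, so \eqref{Nd} gives $A_\eps=w+\theta\Pi+\cO(\eps)$. Where $\zeta<1$ in a cylinder we have $y\le\eps^\gamma$, so \eqref{A} and Taylor's formula give
$$
A_\eps-N=y\,w'(0,t)+\cO(\eps+\eps^{2\gamma}).
$$
This is $\cO(\eps^\gamma)$, and by \eqref{bd} it also equals $\eps N_1+\cO(\eps+\eps^{2\gamma})$. Adding these relations with the weights $\zeta$ and $1-\zeta$ proves both estimates.
\end{proof}

\section{Asymptotic approximation for $\alpha>1$}\label{S4}

The functions $N$ and $\Pi$ are determined by the end values of $w$. Formula \eqref{A0} therefore defines an affine map $w\mapsto\mathfrak A_{0,\eps}[w]$, which is Lipschitz in the uniform norm with a constant independent of $\eps$. Let $w_0$ solve \eqref{lim} with right-hand side zero. Let $w_{\alpha-1}$ solve \eqref{lim} with the given right-hand side $-\widehat\varphi(w_0,y,t)$ and with $q_i=0$.

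\begin{theorem}\label{T2}
Let $\alpha>1$, $\gamma\in(0,1)$, and let the assumptions of Section~\ref{S2} hold. For all sufficiently small $\eps$,
\begin{align*}
\|u_\eps-\mathfrak A_{0,\eps}[w_0]\|_\infty&\le C(\eps^\gamma+\eps^{\alpha-1}),\\
\|u_\eps-\mathfrak A_{0,\eps}[w_0+\eps^{\alpha-1}w_{\alpha-1}]\|_\infty&\le C(\eps^\gamma+\eps^{2\alpha-2}).
\end{align*}
\end{theorem}

\begin{proof}
Problem \eqref{P} is the problem for $\alpha=1$ with $\varphi$ replaced by $\kappa\varphi$, where $\kappa=\eps^{\alpha-1}\le1$. The constants of Section~\ref{S3} depend on $\varphi$ only through $\delta$ and the bounds in {\bf A1}. Hence $\|u_\eps-\mathfrak A_{0,\eps}[w]\|_\infty\le C\eps^\gamma$, where $w$ solves \eqref{lim} with $\kappa\widehat\varphi$ in place of $\widehat\varphi$.

Suppose that $\partial_tr+(vr)'=f$ on the edges, and that $r$ has zero initial and inlet data and satisfies the gluing condition. Integration along characteristics, first in the inlets and then in the outlets, gives $\sup|r|\le C\sup|f|$. For $r=w-w_0$ this yields $r=\cO(\kappa)$. For $r=w-w_0-\kappa w_{\alpha-1}$ we then have $f=\kappa\big(\widehat\varphi(w_0)-\widehat\varphi(w)\big)=\cO(\kappa^2)$, so $r=\cO(\kappa^2)$. The Lipschitz property of $\mathfrak A_{0,\eps}[\,\cdot\,]$ completes the proof.
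\end{proof}

For $\alpha\in(\frac32,2)$ the second bound is $\cO(\eps^\gamma)$, which is \cite[Corollary 4.1]{MR}. It also gives \cite[Theorem 4.1]{MR}. Indeed, each further term of the approximation there is $\cO(\eps)$, or $\cO(\eps z)$ with support in $\{z\le\eps^{\gamma-1}\}$.

\section{Conclusions}\label{S5}

$\bullet$ The uniform estimate depends only on the terms $w$, $u_1$, $N$ and $\Pi$. The node barrier $Z$ absorbs the residuals that $N_1$ would cancel, and it comes from the same elliptic problem as $N$. As a result, $C^{1,1}$ regularity of the limit solution suffices. The $C^4$ regularity and the higher compatibility conditions of \cite[Remark 3.2, \S3.4]{MR} are not needed.

\smallskip
$\bullet$ The gluing condition is given by the matrix $(P_{ji}(t))$. With one inlet or one outlet this matrix is fixed by \eqref{Pid}. Otherwise it has to be computed from the node problem \eqref{H}.

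\smallskip
$\bullet$ We have dealt with the uniform estimates only. The gradient estimates of \cite{MR} and the case $\alpha<1$, studied in \cite{MR23} for linear boundary conditions, are not treated here.

\appendix
\section{The elliptic problem in the rescaled junction}

Consider the following problem, in which $t\in[0,T]$ is a parameter:
\begin{equation}\label{cell}
\cA Y=f\ \text{ in }\Xi,\qquad\partial_\nu Y=\psi\ \text{ on }\partial\Xi .
\end{equation}
We use the local $W^{2,p}$ estimate for the Neumann problem \cite{ADN} with $p>3$, together with the Sobolev embedding. It states that a weak solution satisfies
\begin{equation}\label{loc}
\|Y\|_{H^2(Q)}+\|Y\|_{C^1(\overline Q)}\le C\big(\|Y\|_{L^2(Q')}+\|f\|_{L^\infty(Q')}+\|\psi\|_{C^1(\partial\Xi\cap\overline{Q'})}\big).
\end{equation}
Here either $Q=\{z<2\}$ and $Q'=\{z<3\}$, or $Q$ and $Q'$ are the parts $\{|z-s|<\frac12\}$ and $\{|z-s|<1\}$ of one cylinder, with $s\ge2$. The constant depends only on $\Xi$ and $\sup|V|$.

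\begin{proposition}\label{PA}
There is $\beta\in(0,\sigma/2]$ with the following property. Let $f\in C^2([0,T];L^\infty(\Xi))$ and $\psi\in C^1(\partial\Xi)$ vanish for $z\ge1$. Then for each $t$ problem \eqref{cell} has exactly one bounded weak solution that tends to zero along the inlets. It belongs to $H^2_{\rm loc}(\overline\Xi)$, and $Y,\nabla Y,\partial_tY$ are bounded on $\Xi\times[0,T]$. Moreover, there are $c_i\in C^2([0,T])$, with $c_i=0$ for $i\le m$, such that
\begin{equation}\label{dec}
|Y-c_i|+|\nabla Y|+|\partial_t(Y-c_i)|\le Ce^{-2\beta z}\quad\text{in }\Xi^{(i)} .
\end{equation}
\end{proposition}

\begin{proof}
{\bf 1.} Let $\rho=1$ in the node, $\rho=e^{\sigma(z-\ell_0)}$ in the inlets and $\rho=e^{-\sigma(z-\ell_0)}$ in the outlets. In every cylinder
$$
|\nabla\rho|=\sigma\rho,\qquad -V\cdot\nabla\rho\ge\sigma^2\rho .
$$
Let $\mathcal H$ be the Hilbert space with squared norm $\int_\Xi\rho\,(Y^2+|\nabla Y|^2)\,d\xi$. Functions with bounded support are dense in it. A function $Y\in\mathcal H$ solves \eqref{cell} if and only if
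$$
a_t(Y,\phi):=\int_\Xi\big(\nabla Y\cdot\nabla(\rho\phi)+\rho\phi\,V\cdot\nabla Y\big)\,d\xi=\int_\Xi f\rho\phi\,d\xi+\int_{\partial\Xi}\psi\rho\phi\,dS
$$
for all $\phi\in\mathcal H$. By \eqref{inc} and density, $\int\rho Y\,V\cdot\nabla Y=-\frac12\int Y^2\,V\cdot\nabla\rho$. Hence
$$
a_t(Y,Y)\ge\int_{\Xi^{(0)}}|\nabla Y|^2\,d\xi+\sum_{i=1}^M\int_{\Xi^{(i)}}\rho\Big(|\nabla Y|^2-\sigma|Y||\nabla Y|+\frac{\sigma^2}2Y^2\Big)\,d\xi .
$$
The quadratic form in parentheses is positive definite. The Poincar\'e inequality on $\{z<1\}$ then controls $Y$ in the node as well, so $a_t$ is coercive on $\mathcal H$, uniformly in $t$. The Lax--Milgram lemma gives a unique solution in $\mathcal H$. The form and the right-hand side are $C^2$ in $t$, so $Y\in C^2([0,T];\mathcal H)$.

{\bf 2.} Let $\Theta_k$ be the orthonormal Neumann eigenfunctions of $-\Delta$ in $\Upsilon_i$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$. For $z>1$ the Fourier coefficients of any solution satisfy $-Y_k''+\mathrm v_iY_k'+\lambda_kY_k=0$. The characteristic roots are $\frac{\mathrm v_i}2\pm\big(\frac{\mathrm v_i^2}4+\lambda_k\big)^{1/2}$. The larger root is at least $\sigma$ in an outlet and is nonnegative in an inlet. The corresponding exponential is therefore absent if $Y\in\mathcal H$. It is also absent if $Y$ is bounded and tends to zero along the inlets. In both cases
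\begin{equation}\label{ser}
Y=\sum_{k\ge0}Y_k(1,t)\,e^{-\mu_k(z-1)}\,\Theta_k(\bar\xi),\qquad \mu_k=\Big(\frac{\mathrm v_i^2}4+\lambda_k\Big)^{1/2}-\frac{\mathrm v_i}2\ge0 .
\end{equation}
In an inlet $\mu_k\ge\sigma$ for all $k$. Together with \eqref{loc}, this shows that a bounded solution tending to zero along the inlets belongs to $\mathcal H$. This proves uniqueness.

{\bf 3.} Return to the solution from Step 1. The only exponent that vanishes is $\mu_0$ in an outlet. All the others are at least $3\beta$ for some $\beta\in(0,\sigma/2]$ independent of $t$, $f$ and $\psi$. Also $|\partial_t\mu_k|\le|\mathrm v_i'|$. In an outlet let $c_i(t)$ be the mean of $Y$ over the section $z=1$, and in an inlet let $c_i=0$.

The trace of $Y$ at $z=1$ belongs to $C^2([0,T];L^2(\Upsilon_i))$. Hence $c_i\in C^2$, and \eqref{ser} with Parseval's identity gives, for $z\ge1$,
$$
\|Y-c_i\|_{L^2(\Upsilon_i)}+\|\partial_t(Y-c_i)\|_{L^2(\Upsilon_i)}\le Cze^{-3\beta z}\le Ce^{-2\beta z}.
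$$
Apply \eqref{loc} to $Y$ on $\{z<3\}$ and to $Y-c_i$ in the cylinders. This gives the $H^2$ regularity and the stated bounds for $Y$ and $\nabla Y$. The time derivatives of these functions solve \eqref{cell} with right-hand side $\partial_tf-\partial_tV\cdot\nabla Y$ and zero Neumann data. A second application of \eqref{loc} gives the remaining bounds.
\end{proof}

\end{document}
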